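\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathsf{ED}}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nearly Polynomial Space Lower Bounds for Every Constant-Factor Approximation
of Asymmetric Streaming Edit Distance and Longest Common Subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the asymmetric streaming model, an algorithm has random access to a string $y$ and
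reads a string $x$ from left to right. For every constant $\delta>0$, edit distance
($\ed$) has a deterministic constant-factor approximation in this model with space
$\tilde O(n^\delta)$. The known lower bounds do not exclude polylogarithmic space.
Li and Zheng left this gap, for small alphabets and constant approximation factors,
as their main open problem.

Our first result shows that polylogarithmic space is impossible for deterministic
algorithms. Every deterministic $R$-pass $\alpha$-approximation of $\ed$ on
\emph{binary} strings needs space $n^{\Omega(1/(\alpha^2\log\log n))}/R$, for all
$\alpha$ up to a constant times $\sqrt{\log n}/\log\log n$. Thus every constant factor
requires space $n^{\Omega(1/\log\log n)}/R$, and with polylogarithmic space and passes
the approximation factor is at least $(\log n)^{1/2-o(1)}$.

Our second result is for longest common subsequence ($\lcs$). For every sufficiently
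large constant $q$, a deterministic $q^{1/13}$-approximation of $\lcs$ over an alphabet
of size $q$ needs space $n^{\Omega(1/\log\log n)}/R$. A factor of $q$ is achievable with
$O(q\log n)$ bits.

Both proofs encode inner products into string alignments. To pass the factor $3$ at
which the triangle inequality stops a direct reduction, we compose hard instances so
that the large distance grows at each stage relative to the small one.
\end{abstract}

\section{Introduction}

Edit distance ($\ed$) counts the insertions, deletions and substitutions needed to turn
one string into another. The length of a longest common subsequence ($\lcs$) measures how
much of the two strings can be kept. When the strings are too long to store, one would
like to estimate these quantities from a stream.

Saks and Seshadhri \cite{SS13}, following the query model of \cite{AKO10}, introduced the
\emph{asymmetric streaming model} for this purpose. A reference string $y$ is available
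for random access, the string $x$ arrives as a stream, and only working memory is
charged. The model admits strong deterministic algorithms. Both $\ed$ and $\lcs$ have
one-pass $(1+\eps)$-approximations in space $\tilde O_\eps(\sqrt n)$, and $\ed$ has a
one-pass $2^{O(1/\delta)}$-approximation in space $\tilde O(n^\delta)$ for every constant
$\delta>0$ \cite{FHRS20,CFH21}. Li and Zheng \cite{LZ21} replaced $n^\delta$ by
$\ed(x,y)^\delta\polylog(n)$. For the distance to monotonicity, a related problem in which
$y$ is sorted and has no repeated letters, polylogarithmic space gives a
$(1+\eps)$-approximation, even deterministically \cite{SS13,NS15}.

The lower bounds are far weaker. For $R$ passes and factor $1+\eps$, Li and Zheng proved
$\Omega(\min(1/\eps,|\Sigma|)/R)$ for $\ed$, and $\Omega(|\Sigma|/(\eps R))$ for
deterministic $\lcs$. Both bounds are constant when $\eps$ and $|\Sigma|$ are. The bound
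of \cite{NS15} for distance to monotonicity is polylogarithmic. The $\Omega(\sqrt n)$
bound for $\lcs$ that follows from longest increasing subsequence \cite{GG10,EJ08} needs
a growing alphabet. The main open problem of \cite{LZ21} is to close the gap, especially
for small alphabets and constant factors. In particular, can the space $n^\delta$ be
lowered to $\polylog(n)$ while keeping a constant factor? We show that for deterministic
algorithms it cannot.

\subparagraph*{Related work.}
With random access to both strings, $\ed$ and $\lcs$ can be computed exactly in space
$O(\log^2 n)$ \cite{FHRS20}, so our bounds are caused by streaming access alone. Recent
approximation schemes \cite{MR26,OAI26b} concern running time. Cheap cyclic shifts
underlie the known lower bounds for edit distance in communication complexity
\cite{AK10}, in the asymmetric query model \cite{AKO10}, and for embeddings into $\ell_1$
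\cite{KR09,OAI26a}. We use this idea too, and say below which other ingredients come from
earlier work.

\subsection{Our Contribution}

As in \cite{LZ21}, an $\alpha$-approximation outputs a value between $\opt$ and
$\alpha\cdot\opt$. Logarithms are base $2$. Our bounds allow unlimited time and arbitrary
preprocessing of $y$.

\begin{theorem}\label{thm:ed}
There is a constant $c>0$ such that the following holds for all sufficiently large $n$
and all $1\le\alpha\le c\sqrt{\log n}/\log\log n$. There is a string $y\in\{0,1\}^n$ such
that every deterministic algorithm which makes $R$ passes over $x\in\{0,1\}^n$, uses $S$
bits of space, and outputs an $\alpha$-approximation of $\ed(x,y)$ satisfies
\[
RS\ \ge\ n^{\,c/(\alpha^2\log\log n)}.
\]
\end{theorem}

\begin{corollary}\label{cor:ed}
For deterministic asymmetric streaming algorithms on binary strings:
\begin{enumerate}
\item Every constant-factor approximation of $\ed$ with $\polylog(n)$ passes needs space
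$n^{\Omega(1/\log\log n)}$.
\item With $\polylog(n)$ passes and $\polylog(n)$ space, the approximation factor for
$\ed$ is $\Omega(\sqrt{\log n}/\log\log n)$.
\end{enumerate}
\end{corollary}

For the second item, take $\alpha=c'\sqrt{\log n}/\log\log n$ with $c'\le c$. The bound
becomes $(\log n)^{c/c'^2}$, which exceeds any given power of $\log n$ when $c'$ is small.

So the $n^\delta$ space of \cite{FHRS20,CFH21,LZ21} cannot be lowered to
$n^{o(1/\log\log n)}$ at any constant factor. The theorem also separates edit distance from
distance to monotonicity in this model. To our knowledge, no published lower bound for
$\ed$ in this model was superpolylogarithmic at any constant factor greater than $1$.

Next we consider $\lcs$ over an alphabet of constant size $q$. Counting letters gives a
$q$-approximation with $O(q\log n)$ bits. A fixed power of this factor is already hard.

\begin{theorem}\label{thm:lcs}
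There are constants $c>0$ and $q_0$ such that for every alphabet $\Sigma$ of fixed size
$q\ge q_0$ and all sufficiently large $n$, there is a string $y\in\Sigma^n$ with the
following property. Every deterministic algorithm which makes $R$ passes over
$x\in\Sigma^n$, uses $S$ bits of space, and outputs a $q^{1/13}$-approximation of
$\lcs(x,y)$ satisfies $RS\ge n^{\,c/\log\log n}$.
\end{theorem}

In particular, for every constant factor there is a constant-size alphabet on which
$\lcs$ needs nearly polynomial space. Neither theorem covers randomized algorithms with
two-sided error.

\subsection{Overview of our Techniques}

\subparagraph*{A hard table.}
Suppose that the stream describes rows $\psi_0,\psi_1,\dots\in\F^M$, and that the reference
string lets an alignment test one diagonal of this table: is $\psi_t[t+j]=p$ for most
$t$? A deterministic algorithm with much less than $M$ bits confuses some table that has
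no such diagonal with a table that has one. This is the phenomenon behind the lower
bounds of \cite{GG10,EJ08}, and it is also used in \cite{LZ21}. We need a version in which
a single bad table works for all pairs of start and end states (Lemma~\ref{lem:table}).

\subparagraph*{Testing one entry.}
One string must store the whole row, and a second string must select any one entry, with
a gap that does not shrink with $M$. Writing the entries side by side loses a factor of
$M$. Instead, we compute the inner product $\ip{\psi}{\varphi}$. Split both vectors into
halves. Then $\ip{\psi}{\varphi}$ is the coefficient of $z$ in the quadratic polynomial
$\ip{\psi^0+z\psi^1}{\varphi^1+z\varphi^0}$, as in multiplication by interpolation
\cite{Toom63}. We make one subinstance of half the dimension for each value of $z$, and
let the alignment choose the other two coefficients by shifting. A wrong claim about the
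inner product is then wrong in all but two subinstances. Each halving costs a
polylogarithmic factor in length, which explains the exponent $1/\log\log n$.

Making a group translation cheap, by listing successive translates in tagged slots, is
a device used in \cite{OAI26a}, in the tradition of \cite{AK10,AKO10}.
Lemma~\ref{lem:template} is a version for linear codes whose loss is additive and
arbitrarily small.

\subparagraph*{Passing the triangle inequality.}
Replacing a block of $x$ by its closest substring of $y$ preserves its distances to all
substrings of $y$ within a factor of $3$ \cite{FHRS20}. So hiding information in one layer
of blocks cannot give a larger gap.

We maintain reference strings $Y(p)$, $p\in\F$, at mutual distance about one unit. We also
maintain a stream $Z$ at distance $w$ units from all of them, which the algorithm confuses,
for each $p$, with a stream about one unit from $Y(p)$. Thus $Z$ acts as a wildcard. In the
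next stage, a row consists of exact copies of the $Y(p)$ and of wildcards, and the
\emph{positions} of the wildcards encode $\psi$. An alignment that passes the inner product
test pays only for the wildcards. An alignment that fails it also pays for about equally
many mismatches between exact copies.

After rescaling, the small distance is still about one unit, and the large one has grown
by a constant. After $O(\alpha)$ stages the gap exceeds $\alpha$. For $\lcs$ no wildcards
are needed. We apply the inner product construction recursively until the base case has
constant size.

\subsection{Open Problems}
Our hard tables can be distinguished by sampling; compare \cite{Cha12}. The main question
we leave is whether Theorem~\ref{thm:ed} holds with two-sided error. We also do not know
whether its dependence on $\alpha$ can be improved from $\alpha^2$ to $\alpha$, or the best
exponent of $q$ in Theorem~\ref{thm:lcs}.

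\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$. Substrings are contiguous and may be empty. For a prime $P$,
we identify $\F=\F_P$ with $\{0,\dots,P-1\}$. Vectors in $\F^M$ are indexed modulo $M$, and
$e_t$ is the unit vector with index $t \bmod M$.

\textbf{Distances.}
Let $\Delta(A,B)=|A|+|B|-2\lcs(A,B)$ be the insertion--deletion distance. It is a metric,
and it is subadditive under concatenation. For strings of a common length $L$, put
\[
D(A,B)=\frac{\Delta(A,B)}{2L}=1-\frac{\lcs(A,B)}{L}.
\]
Each of our two constructions fixes a small parameter $\beta\in(0,1)$.

\begin{definition}
For $\delta\le1$, strings $A,B$ of a common length $L$ are \emph{$\delta$-separated} if
\[
\Delta(A',B')\ \ge\ \delta\,(|A'|+|B'|)-\beta L
\]
for all substrings $A'$ of $A$ and $B'$ of $B$.
\end{definition}

Every pair is $0$-separated, and a $\delta$-separated pair has $D(A,B)\ge\delta-\beta/2$.
The inequality always holds if $A'$ or $B'$ is empty. A \emph{path} is a sequence of cells
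of $\{0,\dots,T-1\}^2$ in which each step increases exactly one coordinate by $1$.

\begin{lemma}\label{lem:path}
Let $A=A_0\cdots A_{T-1}$ and $B=B_0\cdots B_{T-1}$ consist of blocks of length $L$, where
$A_t,B_{t'}$ are $\delta(t,t')$-separated. Let $A',B'$ be nonempty substrings and
$\ell=|A'|+|B'|$. There is a path $\Pi$ of at most $3+\ell/L$ cells, with weights
$\ell_{t,t'}\in[0,2L]$ summing to $\ell$, such that
\[
\Delta(A',B')\ \ge\sum_{(t,t')\in\Pi}\delta(t,t')\,\ell_{t,t'}-\beta\ell-3\beta L .
\]
In particular, if $T\ge3$ and all $\delta(t,t')\ge\delta$, then $A,B$ are
$(\delta-\beta)$-separated.
\end{lemma}

\begin{proof}
Scan an optimal alignment of $A'$ and $B'$ from left to right. Cut it whenever either
string enters a new block, and cut twice if both do so at once. Each piece aligns a
substring of some $A_t$ with a substring of some $B_{t'}$. Let $\ell_{t,t'}$ be their total
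length. The cells form a path, and there are at most $1+(|A'|/L+1)+(|B'|/L+1)$ of them.
Each piece costs at least $\delta(t,t')\ell_{t,t'}-\beta L$. Summing proves the lemma.
\end{proof}

\textbf{Alphabet reduction.}
We use one external result, due to Bhattacharya, Dey, Goldenberg and Kouck\'y. All
encodings below act letter by letter.

\begin{lemma}[{\cite[Theorem 1.1 and Section 3.2]{BDGK24}}]\label{lem:alphabet}
For every $0<\eps<1/4$ there is an alphabet $\Sigma$ of size $O(1/\eps^2)$ such that every
finite alphabet $\Gamma$ has an encoding $\enc:\Gamma\to\Sigma^{\ell_0}$, with
$\ell_0=O_\eps(\log|\Gamma|)$, satisfying
\[
(1-\eps)D(A,B)\le D(\enc A,\enc B)\le D(A,B)
\]
for all strings $A,B$ over $\Gamma$ of equal length.
\end{lemma}

\begin{corollary}\label{cor:binary}
There is a constant $c_0\in(0,1)$ such that every finite $\Gamma$ has an encoding
$\enc:\Gamma\to\{0,1\}^{\ell_0}$, with $\ell_0=O(\log|\Gamma|)$, satisfying
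\[
c_0\ell_0\,\Delta(A,B)\le\ed(\enc A,\enc B)\le\ell_0\,\Delta(A,B)
\]
for all strings $A,B$ of equal length.
\end{corollary}

\begin{proof}
The upper bound holds for any encoding. Apply Lemma~\ref{lem:alphabet} with $\eps=1/5$ to
obtain strings $A_1,B_1$ over a constant alphabet $[q_1]$. Then replace each letter $a$ by
$11\,0^a\,1\,0^{q_1+1-a}$. The pattern $11$ occurs only at the start of a codeword. An edit
sequence of length $e$ leaves all but $e$ codewords of the first string intact, and these
appear in order as codewords of the second. Hence $\Delta(A_1,B_1)\le2e$. This second
encoding has constant length, so the lower bound follows.
\end{proof}

\textbf{Programs.}
A \emph{program} of length $L$ and width $W$ over $\Gamma$ has a set of at most $W$ states
and, for each of $L$ positions, a set of transitions (state, letter, state). We write
$a\xrightarrow{Z}b$ if some run on $Z\in\Gamma^L$ leads from $a$ to $b$.

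\begin{lemma}\label{lem:program}
Fix $y$, an encoding $\enc$ of $\Gamma$, a suffix $z$, and a deterministic $R$-pass
algorithm with $S$ bits of space, run on inputs $x=\enc(Z)\circ z$ with $Z\in\Gamma^L$. There
is a program of length $L$ and width $2^{RS}$ with the following property. For every $Z$
there are states $a\xrightarrow{Z}b$ such that the algorithm gives the same output on every
$Z'$ with $a\xrightarrow{Z'}b$.
\end{lemma}

\begin{proof}
A state is an $R$-tuple of memory contents, and its $i$-th component is updated as in pass
$i$. Given $Z$, let $a$ list the memory at the start of each pass, and let $b$ list the
memory after $\enc(Z)$ in each pass. By induction on the passes, the algorithm has the same
memory at these points on $Z'$.
\end{proof}

\section{Tools for the Lower Bounds}

\subsection{Simulating linear codes by strings}

Let $P\ge3$ be prime. A \emph{code} is a linear subspace of some $\F^N$. The code
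$\{0\}\subset\F^1$ has \emph{height} $0$. If $C\subseteq\F^N$ has height at most $h$, then
the following have height at most $h+1$: the direct sum $C^\nu$ for $2\le\nu\le P$, and
$C+\F f$ for any $f\in\F^N$.

A \emph{template} is a sequence of \emph{slots} $(i_r,\kappa_r)\in[N]\times\F$, $r\in[m]$, in
which each coordinate $i\in[N]$ occurs $m/N$ times. We call $\kappa_r$ the \emph{offset}. To
\emph{fill} the template with blocks $A_1,\dots,A_m$ of a common length, replace every letter
$a$ of $A_r$ by the tagged letter $(a,i_r)$, and concatenate.

\begin{lemma}\label{lem:template}
Every code $C\subseteq\F^N$ of height at most $h$ has a template with $m\le(3P^2/\beta)^h$
slots such that the following hold.
\begin{enumerate}
\item[(a)] Let $A$ and $B$ be fillings with blocks $A_r$ and $B_r$, and let
$\delta_i:\F\to[0,1]$ for $i\in[N]$. Suppose that $A_r,B_{r'}$ are
$\delta_i(\kappa_{r'}-\kappa_r)$-separated whenever $i_r=i_{r'}=i$. Then $A,B$ are
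$(\delta^*-h\beta)$-separated, where
\[
\delta^*=\min_{c\in C}\frac1N\sum_{i=1}^N\delta_i(c_i).
\]
\item[(b)] For every $c\in C$ there is an increasing partial map $r\mapsto r'$, defined on
all but at most $h\beta m$ slots, with $i_{r'}=i_r$ and $\kappa_{r'}-\kappa_r=c_{i_r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=0$, take the single slot $(1,0)$. Now suppose $C$ has a
template $\omega$ for height $h$, and let $T_0=\lceil2P/\beta\rceil$. Each new template below
consists of at most $PT_0\le3P^2/\beta$ modified copies of $\omega$, which we call
\emph{chunks}. Let $L$ be the length of a filled chunk.

\emph{The code $C+\F f$.} Use chunks $t=0,\dots,T_0-1$. Chunk $t$ is $\omega$ with $tf_i$
added to the offset of every slot with coordinate $i$.

For (a), chunk $t$ of $A$ and chunk $t'$ of $B$ satisfy the hypothesis for $\omega$ with the
functions $\delta_i(\,\cdot+(t'-t)f_i)$. Their minimum average over $C$ is at least the value
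$\delta^*$ for $C+\F f$. So every pair of chunks is $(\delta^*-h\beta)$-separated, and
Lemma~\ref{lem:path} applies.

For (b), write the codeword as $c+\tau f$ with $c\in C$ and $0\le\tau<P$. Map chunk $t$ into
chunk $t+\tau$ using the map for $c$. The last $\tau$ chunks are lost, and they form a
fraction at most $\beta$ of the slots.

\emph{The code $C^\nu$.} Let $\omega_j$ be the copy of $\omega$ on the $j$-th group of
coordinates. Use $\omega_1\cdots\omega_\nu$ repeated $T_0$ times. For (b), map every chunk into
itself using the corresponding component of the codeword.

For (a), let $\delta^*_j$ be the minimum for group $j$, so that $\delta^*$ is the average of
the $\delta^*_j$. Put $\lambda_j=\max(0,\delta_j^*-h\beta)\in[0,1]$. Any two chunks of group
$j$, one from each string, are $\lambda_j$-separated. Take substrings $A',B'$ of total length
$\ell$, and let $A'_j,B'_j$ be their subsequences of letters from group $j$. These are
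substrings of the concatenations of the group-$j$ chunks, and their total length $\ell_j$
satisfies $|\ell_j-\ell/\nu|\le2L$. Different groups share no letters, so
Lemma~\ref{lem:path} gives
\[
\Delta(A',B')\ge\sum_j\Delta(A'_j,B'_j)
\ge\sum_j\big((\lambda_j-\beta)\ell_j-3\beta L\big)
\ge\big(\delta^*-(h+1)\beta\big)\ell-5\nu L .
\]
The new length is $T_0\nu L$, and $\beta T_0\ge5$. This proves (a).
\end{proof}

\subsection{A code for inner products}

We write $*$ for the coordinatewise product.

\begin{lemma}\label{lem:ip}
Let $P\ge3$ be prime, $d\ge0$, $M=2^d$ and $N=P^d$. There are a code $C\subseteq\F^N$ of
height at most $3d$, a vector $g\in\F^N$, and linear maps $\psi\mapsto\hat\psi$ and
$\varphi\mapsto\check\varphi$ from $\F^M$ to $\F^N$ such that:
\begin{enumerate}
\item[(a)] $\hat\psi*\check\varphi\in\ip{\psi}{\varphi}\,g+C$ for all $\psi,\varphi$.
\item[(b)] For $\lambda\ne0$, every vector in $\lambda g+C$ has at least
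$(1-2/P)^dN\ge(1-2d/P)N$ nonzero entries.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=0$, take $C=\{0\}$, $g=1$ and the identity maps. To pass from $d$ to $d+1$, use $P$
blocks of length $N$ indexed by $z\in\F$, and set
\[
C'=C^P+\F\cdot(g)_{z\in\F}+\F\cdot(z^2g)_{z\in\F},\qquad g'=(zg)_{z\in\F}.
\]
The height increases by at most $3$. Given $\psi=(\psi^0,\psi^1)$ and
$\varphi=(\varphi^0,\varphi^1)$, let block $z$ of their images be the previous images of
$\psi^0+z\psi^1$ and $\varphi^1+z\varphi^0$, respectively. Modulo $C$, block $z$ of the product
equals
\[
\big(\ip{\psi^0}{\varphi^1}+z\ip{\psi}{\varphi}+z^2\ip{\psi^1}{\varphi^0}\big)\,g .
\]
This proves (a). For any vector of $\lambda g'+C'$ there are $\lambda_0,\lambda_2\in\F$ such
that block $z$ lies in $(\lambda_0+\lambda z+\lambda_2z^2)g+C$. This polynomial is nonzero and
has at most two roots. Applying (b) to the other blocks completes the induction.
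\end{proof}

\subsection{A table that fools a small program}

A \emph{table} is a sequence $\psi_0,\dots,\psi_{T-1}\in F^M$, where $F$ is any set of size
$P$. A cell $(t,t')$ is a \emph{$p$-hit} if $\psi_t[t']=p$, with $t'$ read modulo $M$.

\begin{lemma}\label{lem:table}
Let $\gamma,\gamma'\in(0,1]$ and $s\ge1$. Suppose that
\[
P^\gamma\ge8,\qquad M\ge3sP/\gamma',\qquad T\ge M,\qquad 2PT^2<2^M .
\]
For every program of length $T$ and width $2^s$ over the alphabet $F^M$, there is a table
$\psi$ such that for every $p\in F$:
\begin{enumerate}
\item[(a)] Every path of $r$ cells contains at most $\gamma r+M$ $p$-hits.
\item[(b)] Whenever $a\xrightarrow{\psi}b$, there are a table $\psi'$ with
$a\xrightarrow{\psi'}b$ and an integer $0\le j<M$ such that $\psi'_t[t+j]=p$ for all but at
most $\gamma'T$ values of $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all entries of $\psi$ independently and uniformly.

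The cells of a path with $M$ cells refer to distinct entries. So such a path has at least
$\gamma M$ $p$-hits with probability at most $2^MP^{-\gamma M}\le4^{-M}$. There are at most
$T^22^M$ such paths. With probability more than $1/2$, none of them has this many hits for
any $p$. Cutting an arbitrary path into pieces of $M$ cells and a remainder gives (a).

Call $(a,b,p)$ \emph{bad} if no $\psi'$ and $j$ as in (b) exist. Fix a bad triple and a
sequence of states $a=a_0,a_1,\dots,a_T=b$. Let $\Lambda_t\subseteq F^M$ be the set of letters
leading from $a_t$ to $a_{t+1}$ at position $t$, and assume that all $\Lambda_t$ are nonempty.
Let $G_t$ be the set of $j\in\{0,\dots,M-1\}$ for which no $\chi\in\Lambda_t$ has
$\chi[t+j]=p$.

Every $j$ lies in more than $\gamma'T$ of the sets $G_t$. Otherwise we could choose suitable
$\psi'_t\in\Lambda_t$ independently for each $t$, and the triple would not be bad. Therefore
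\[
\Pr[\psi_t\in\Lambda_t\text{ for all }t]\le(1-1/P)^{\sum_t|G_t|}
\le2^{-\gamma'TM/P}\le2^{-3sT}.
\]
There are at most $P\,2^{s(T+1)}\le P\,2^{2sT}$ choices of $p$ and of the states. So the
probability that $a\xrightarrow{\psi}b$ for some bad triple is at most $P2^{-T}<1/2$. Hence
some table satisfies both (a) and (b).
\end{proof}

\section{Lower Bounds for Edit Distance}

Throughout this section, $k,d,s$ are positive integers, $P$ is a prime, and $Q$ is the power
of two with $P\le Q<2P$. Put
\[
M=2^d,\quad \theta=1-\frac{2d}{P},\quad h=3d+3\log Q,\quad
\beta=\frac1{32hkQ^k},\quad T=\left\lceil\frac{7M}{\beta}\right\rceil .
\]
We assume
\begin{equation}\label{eq:conditions}
P\ge\max(2^{12},4dk),\qquad M\ge3sPk,\qquad 2PT^2<2^M .
\end{equation}
Then $\theta^k\ge1/2$, and Lemma~\ref{lem:table} applies with $\gamma=1/4$ and $\gamma'=1/k$.

\subsection{Encoding a vector by the positions of wildcards}

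\begin{lemma}\label{lem:holes}
Let $N=P^d$. There are a code $C^\star\subseteq\F^{QN}$ of height at most $h$, a linear map
$\eta:\F^M\times\F\to\F^{QN}$, and sets $E(\psi)$ of $N$ coordinates, for $\psi\in\F^M$, such
that:
\begin{enumerate}
\item[(a)] If $\ip{\psi}{\varphi}=\sigma$, then some vector of $\eta(\varphi,\sigma)+C^\star$ is
supported in $E(\psi)$.
\item[(b)] Otherwise, every vector of $\eta(\varphi,\sigma)+C^\star$ has at least $\theta N$
nonzero entries outside $E(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $\pi:\F^Q\to\F^2$ by $\pi(c)=\sum_{j=0}^{Q-1}c_j\cdot(1,j)$, and let $H=\ker\pi$.

We first bound the height of $H$. Let $H_i$ be the kernel of the same map on $2^i$
coordinates, so $H_0=\{0\}$. The second half of the vectors $(1,j)$ is a linear image of the
first half. Hence $H_i$ contains the direct sum of two copies of $H_{i-1}$. For $i\ge1$, this
direct sum has codimension at most $4$ and $H_i$ has codimension $2$. So $H_i$ is obtained by
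one direct sum and at most two added generators, and $H$ has height at most $3\log Q$.

Choose $f^1,f^2$ with $\pi(f^1)=(1,0)$ and $\pi(f^2)=(0,1)$. For a code $C\subseteq\F^N$, let
\[
C^\star=\{(c^1,\dots,c^N)\in(\F^Q)^N:\ \text{there is }w\in C\text{ with }
\pi(c^i)=(0,w_i)\text{ for all }i\}.
\]
Then $\{0\}^\star=H$, $(C^\nu)^\star=(C^\star)^\nu$, and
$(C+\F f)^\star=C^\star+\F\cdot(f_if^2)_{i}$. Taking $C$ from Lemma~\ref{lem:ip} therefore gives
a code $C^\star$ of height at most $h$.

Let block $i$ of $\eta(\varphi,\sigma)$ be $\check\varphi_if^1+\sigma g_if^2$. Let $E(\psi)$
contain position $\hat\psi_i$ of block $i$, for each $i$. The coset
$\eta(\varphi,\sigma)+C^\star$ consists of all $(c^1,\dots,c^N)$ such that, for some $w\in C$,
\[
\pi(c^i)=(\check\varphi_i,\ \sigma g_i+w_i)\quad\text{for all }i.
\]
Given $w$, the block $c^i$ can be supported on position $\hat\psi_i$ if and only if
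$\sigma g_i+w_i=\hat\psi_i\check\varphi_i$. As $w$ ranges over $C$, the vector
$\sigma g+w-\hat\psi*\check\varphi$ ranges over $(\sigma-\ip{\psi}{\varphi})g+C$. If
$\ip{\psi}{\varphi}=\sigma$, this coset contains $0$, which proves (a). Otherwise each of its
vectors has at least $\theta N$ nonzero entries, which proves (b).
\end{proof}

\subsection{Increasing the gap}

\begin{definition}
Let $u\ge0$ and $v,w\in[0,1]$. Strings $Y(p)\in\Gamma^L$, $p\in\F$, form a
\emph{$(u,v,w)$-hard family} if the following hold.
\begin{enumerate}
\item[(H1)] For $p\ne p'$, the strings $Y(p),Y(p')$ are $v$-separated and
$D(Y(p),Y(p'))\le u$.
\item[(H2)] For every program of length $L$ and width $2^s$ over $\Gamma$, there is a string
$Z$ that is $w$-separated from every $Y(p)$ and has the following property. Whenever
$a\xrightarrow{Z}b$ and $p\in\F$, there is a string $Z'$ with $a\xrightarrow{Z'}b$ and
$D(Z',Y(p))\le u$.
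\end{enumerate}
\end{definition}

The strings $Y(p)$ are fixed before the program. Only $Z$ and $Z'$ depend on it.

\begin{lemma}\label{lem:stage}
Suppose there is a $(u,v,w)$-hard family of length $L$ over $\Gamma$. Put
\[
u'=\Big(1+\frac2k\Big)\frac uQ+4h\beta,\qquad
v'=\frac{\theta v}{Q}-4h\beta,\qquad
w'=\frac{w+\theta v/2}{Q}-4h\beta .
\]
If $v',w'\ge0$, then there is a $(u',v',w')$-hard family of length $TmL$ over an alphabet of
size at most $m|\Gamma|$, where $m\le(3P^2/\beta)^h$.
\end{lemma}

\begin{proof}
Take the template $(i_r,\kappa_r)_{r\in[m]}$ of $C^\star$ from Lemma~\ref{lem:template}. We fill
it in two ways.
\begin{itemize}
\item The string $V(\varphi,\sigma)$ has $Y(\eta(\varphi,\sigma)_{i_r}+\kappa_r)$ in slot $r$.
\item A \emph{$\psi$-row} has $Y(\kappa_r)$ in slot $r$ whenever $i_r\notin E(\psi)$. The other
slots are called \emph{holes}, and they may contain any strings in $\Gamma^L$. Exactly a $1/Q$
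fraction of the slots are holes.
\end{itemize}
All these strings have length $L_1=mL$. Put $\bar u=u/Q+h\beta$.

\begin{claim}\label{cl:reference}
Let $(\varphi,\sigma)\ne(\varphi',\sigma')$. Then $V(\varphi,\sigma)$ and $V(\varphi',\sigma')$
are $(\theta v/Q-h\beta)$-separated. Their distance $D$ is at most $\bar u$ if
$\varphi\ne\varphi'$, and at most $2\bar u$ in any case.
\end{claim}

\begin{proof}
Let $\xi=\eta(\varphi'-\varphi,\sigma'-\sigma)$. Some $\psi$ has
$\ip{\psi}{\varphi'-\varphi}\ne\sigma'-\sigma$. So by Lemma~\ref{lem:holes}(b), every vector of
$\xi+C^\star$ is nonzero on at least a $\theta/Q$ fraction of the coordinates. Apply
Lemma~\ref{lem:template}(a) with $\delta_i(\kappa)=v$ if $\xi_i+\kappa\ne0$, and
$\delta_i(\kappa)=0$ otherwise. This gives the separation.

If $\varphi\ne\varphi'$, then some other $\psi$ has
$\ip{\psi}{\varphi'-\varphi}=\sigma'-\sigma$. Choose $c\in C^\star$ with $\xi+c$ supported in
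$E(\psi)$, and pair the slots by Lemma~\ref{lem:template}(b). Paired blocks are equal outside
$E(\psi)$, and have $D\le u$ inside it. At most an $h\beta$ fraction of the slots is unpaired.
Thus $D\le\bar u$. If $\varphi=\varphi'$, use the triangle inequality through
$V(\varphi'',\sigma)$ for any $\varphi''\ne\varphi$.
\end{proof}

\begin{claim}\label{cl:far}
Let $X$ be a $\psi$-row in which every hole contains a string that is $w$-separated from all
$Y(p)$. Then $X$ and $V(\varphi,\sigma)$ are $(w/Q-h\beta)$-separated. If
$\ip{\psi}{\varphi}\ne\sigma$, then they are $((w+\theta v)/Q-h\beta)$-separated.
\end{claim}

\begin{proof}
For $i\in E(\psi)$, let $\delta_i$ be the constant $w$. For other $i$, let $\delta_i(\kappa)=v$
if $\eta(\varphi,\sigma)_i+\kappa\ne0$, and $\delta_i(\kappa)=0$ otherwise. Apply
Lemma~\ref{lem:template}(a) and Lemma~\ref{lem:holes}(b).
\end{proof}

\begin{claim}\label{cl:close}
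Given $\psi,\varphi,\sigma$, one can assign a target $p_r\in\F$ to each hole $r$ so that the
following holds. If $X$ is a $\psi$-row in which each hole $r$ contains a string within
distance $D\le u$ of $Y(p_r)$, then $D(X,V(\varphi,\sigma))\le3\bar u$. If
$\ip{\psi}{\varphi}=\sigma$, the bound is $\bar u$.
\end{claim}

\begin{proof}
Suppose first that $\ip{\psi}{\varphi}=\sigma$. Choose $c\in C^\star$ with
$\eta(\varphi,\sigma)+c$ supported in $E(\psi)$, and pair the slots by
Lemma~\ref{lem:template}(b). The partner of slot $r$ of $X$, if there is one, contains $Y(p_r)$
with
\[
p_r=\kappa_r+(\eta(\varphi,\sigma)+c)_{i_r}.
\]
Use these values as targets. Outside the holes $p_r=\kappa_r$, so paired blocks are equal there.
This gives $D\le\bar u$. In general, use the targets for $\sigma'=\ip{\psi}{\varphi}$, and add
the bound $D(V(\varphi,\sigma'),V(\varphi,\sigma))\le2\bar u$ from Claim~\ref{cl:reference}.
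\end{proof}

The new family is
\[
Y'(p)=V(e_0,p)\,V(e_1,p)\cdots V(e_{T-1},p).
\]
Its alphabet is $\Gamma\times[QN]$, and $QN\le m$.

\emph{Proof of (H1).} Let $p\ne p'$. Claim~\ref{cl:reference} and Lemma~\ref{lem:path} show that
$Y'(p),Y'(p')$ are $(\theta v/Q-(h+1)\beta)$-separated. Pair block $t$ of $Y'(p)$ with block
$t+1$ of $Y'(p')$. Since $e_t\ne e_{t+1}$, this gives $D(Y'(p),Y'(p'))\le\bar u+1/T\le u'$.

\emph{Choosing $Z$.} Fix a program of length $TL_1$ and width $2^s$. For $0\le t<T$ and
$r\in[m]$, restrict it to the positions of slot $r$ in row $t$, and to letters with tag $i_r$.
The restriction is a program of length $L$ over $\Gamma$. Let $Z_{t,r}$ be the string that (H2)
provides for it. For $\chi\in\F^M$, let $X_t(\chi)$ be the $\chi$-row with $Z_{t,r}$ in each hole
$r$.

Define a program of length $T$ over $\F^M$ with the same states. At position $t$, it has the
transition $(a,\chi,b)$ if $X_t(\chi)$ leads from $a$ to $b$ in row $t$ of the given program.
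Let $\psi$ be the table that Lemma~\ref{lem:table} provides for it, with $\gamma=1/4$ and
$\gamma'=1/k$. Set
\[
Z=X_0(\psi_0)\,X_1(\psi_1)\cdots X_{T-1}(\psi_{T-1}).
\]

\emph{The string $Z$ is far from $Y'(p)$.} Take nonempty substrings of $Z$ and $Y'(p)$ of total
length $\ell$, and apply Lemma~\ref{lem:path}. Since $\ip{\psi_t}{e_{t'}}=\psi_t[t']$,
Claim~\ref{cl:far} gives separation $(w+\theta v)/Q-h\beta$ at every cell that is not a $p$-hit.
At a $p$-hit the separation is smaller by $\theta v/Q$. By Lemma~\ref{lem:table}(a), the
$p$-hits on the path have total weight at most
\[
2L_1\Big(\frac14\Big(3+\frac{\ell}{L_1}\Big)+M\Big)\le\frac\ell2+(2M+2)L_1 .
\]
So the distance $\Delta$ between the substrings is at least
\[
\Big(\frac{w+\theta v/2}{Q}-(h+1)\beta\Big)\ell-(2M+5)L_1\ \ge\ w'\ell-\beta TL_1 .
\]
Hence $Z$ and $Y'(p)$ are $w'$-separated.

\emph{The string $Z$ can be replaced by one close to $Y'(p)$.} Suppose $a\xrightarrow{Z}b$, and
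fix $p$. Lemma~\ref{lem:table}(b) gives a table $\psi'$ and a shift $j<M$. Fix a run from $a$ to
$b$ on $X_0(\psi'_0)\cdots X_{T-1}(\psi'_{T-1})$.

For each $t<T-j$, take the targets of Claim~\ref{cl:close} for $(\psi'_t,e_{t+j},p)$. In each
hole $r$ of row $t$, the run reads $Z_{t,r}$ between two states. By (H2) for the old family, we
can replace $Z_{t,r}$ by a string that connects the same two states and is within distance $u$
of $Y(p_r)$. Make all these replacements, and call the result $Z'$. Then $a\xrightarrow{Z'}b$.

Pair row $t$ of $Z'$ with block $t+j$ of $Y'(p)$. All but at most $T/k$ of these pairs have
distance at most $\bar u$, and the rest have distance at most $3\bar u$. Fewer than $M$ rows are
unpaired. Therefore
\[
D(Z',Y'(p))\le\Big(1+\frac2k\Big)\bar u+\frac MT
\le\Big(1+\frac2k\Big)\frac uQ+(3h+1)\beta\le u' .
\]
This proves (H2).
\end{proof}

\begin{lemma}\label{lem:gap}
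Under \eqref{eq:conditions}, there are $L\le\big(T(3P^2/\beta)^h\big)^k$, an alphabet $\Gamma$ of
size at most $(P+1)L$, and a string $Y\in\Gamma^L$ with the following property. For every
program of length $L$ and width $2^s$, there is a string $Z$ with
\[
D(Z,Y)\ge\frac{3k}{16}\,Q^{-k},
\]
such that whenever $a\xrightarrow{Z}b$, some $Z'$ satisfies $a\xrightarrow{Z'}b$ and
$D(Z',Y)\le9\,Q^{-k}$.
\end{lemma}

\begin{proof}
Over the alphabet $\F\cup\{\#\}$, the one-letter strings $Y(p)=p$ form a $(1,1,1)$-hard family:
take $Z=Z'=\#$. Apply Lemma~\ref{lem:stage} $k$ times. Write the parameters after $i$ stages as
$Q^{-i}(U_i,V_i,W_i)$. For $i<k$ we have $4h\beta Q^{i+1}\le1/(8k)$, so
\[
U_{i+1}\le\Big(1+\frac2k\Big)U_i+\frac1{8k},\qquad
V_{i+1}\ge\theta V_i-\frac1{8k},\qquad
W_{i+1}\ge W_i+\frac{\theta V_i}{2}-\frac1{8k}.
\]
It follows that $U_k\le\frac98e^2<9$ and $V_i\ge\theta^i-i/(8k)$. Since $\theta^k\ge1/2$, we get
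$\theta V_i\ge3/8$ for $i<k$. So all parameters stay positive, and $W_k\ge7/8+3k/16$. Take
$Y=Y(0)$ from the last family. Then $D(Z,Y)\ge W_kQ^{-k}-\beta/2\ge(3k/16)Q^{-k}$. The bounds on
the length and the alphabet follow from Lemma~\ref{lem:stage}.
\end{proof}

\subsection{The space lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:ed}]
Let $c_0$ be the constant of Corollary~\ref{cor:binary}. We choose a small constant $c_1$ below,
and then choose $c$ sufficiently small in terms of $c_0$ and $c_1$. Let $P$ be a prime in
$[\log^2n,\,2\log^2n]$, and put
\[
k=\left\lceil\frac{49\alpha}{c_0}\right\rceil,\qquad
d=\left\lfloor\frac{c_1\log n}{k^2\log\log n}\right\rfloor,\qquad
s=\lfloor2^{d/2}\rfloor .
\]
The assumption on $\alpha$ gives $d\ge8\log\log n$ when $c$ is small. Hence $h=O(d)$,
$\log(1/\beta)=O(k\log\log n)$ and $\log T=O(d+k\log\log n)$, with absolute implied constants.

We check \eqref{eq:conditions} for large $n$. The first condition holds because $dk\le\log n$.
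The second holds because $\sqrt M\ge\log^4n\ge3Pk$. The third holds because $\log T=O(\log n)$
and $M\ge\log^8n$. The length in Lemma~\ref{lem:gap} satisfies
\[
\log L\le k\big(\log T+h\log(3P^2/\beta)\big)=O(k^2d\log\log n)=O(c_1\log n).
\]
Choose $c_1$ so that $L\le\sqrt n$.

Encode $\Gamma$ by Corollary~\ref{cor:binary}. The encoded strings have length
$O(\sqrt n\log n)$. Pad them to length $n$ with a common suffix of zeros, which does not change
their edit distance. Let $y$ be the padded encoding of $Y$.

Suppose that an $\alpha$-approximation algorithm has $RS\le s$. Apply Lemma~\ref{lem:gap} to the
program of Lemma~\ref{lem:program}. We obtain strings $Z,Z'$ whose padded encodings $x,x'$ give
the same output $\lambda$. Thus $\ed(x,y)\le\lambda\le\alpha\,\ed(x',y)$, and $\ed(x,y)>0$. On
the other hand,
\[
\ed(x,y)\ \ge\ c_0\cdot\frac{3k/16}{9}\cdot\ed(x',y)\ \ge\ \frac{49}{48}\,\alpha\,\ed(x',y).
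\]
This is a contradiction. So $RS>2^{d/2}\ge n^{c/(\alpha^2\log\log n)}$.
\end{proof}

\section{Lower Bounds for LCS}

Reducing the alphabet to constant size can add a constant fraction of the length to the $\lcs$.
So here we need a construction in which the longer common subsequence has linear length.

\subsection{Index gadgets}

\begin{definition}
An \emph{index gadget} of size $M$ with parameters $(\rho_1,\rho_2,\rho_3)\in[0,1]^3$ consists of
strings $I(U)$ for $U\subseteq\Z_M$ and $J(j)$ for $j\in\Z_M$, all of one length, such that:
\begin{enumerate}
\item If $j\in U$, then $D(I(U),J(j))\le1-\rho_1$.
\item Every pair $I(U),J(j)$ is $(1-\rho_2)$-separated.
\item If $j\notin U$, then $I(U),J(j)$ are $(1-\rho_3)$-separated.
\end{enumerate}
\end{definition}

The index set may be replaced by any set with at most $M$ elements.

\begin{lemma}\label{lem:lift}
Let $P\ge3$ be prime. An index gadget of size at least $P^2$ with parameters
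$(\rho_1,\rho_2,\rho_3)$ yields one of size $2^d$ with parameters
\[
\Big(\rho_1-3d\beta,\ \ \rho_2+3d\beta,\ \ \rho_3+\frac{2d}{P}\rho_2+3d\beta\Big),
\]
provided these lie in $[0,1]$. The length and the alphabet size each grow by a factor of at most
$(3P^2/\beta)^{3d}$.
\end{lemma}

\begin{proof}
Index the given gadget by the points of $\F^2$. Take the code $C$ of Lemma~\ref{lem:ip} and its
template. For $U\subseteq\Z_{2^d}$, let $\psi\in\F^{2^d}$ be $0$ on $U$ and $1$ elsewhere. For an
index $j$, let $\varphi=e_j$.

To form $I'(U)$, fill each slot $(i,\kappa)$ with the string $I$ of the line
$\{(t,\hat\psi_it+\kappa):t\in\F\}$. To form $J'(j)$, fill each slot $(i,\kappa')$ with the
string $J$ of the point $(\check\varphi_i,\kappa')$. The point is on the line exactly when
$\kappa'-\kappa=\hat\psi_i\check\varphi_i$.

If $j\in U$, then $\hat\psi*\check\varphi\in C$. Pair the slots by Lemma~\ref{lem:template}(b) for
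this codeword. Every pair consists of a line and a point on it, so
$1-D(I'(U),J'(j))\ge(1-3d\beta)\rho_1\ge\rho_1-3d\beta$.

The second parameter follows from Lemma~\ref{lem:template}(a) with the constant functions
$\delta_i=1-\rho_2$.

If $j\notin U$, then $\hat\psi*\check\varphi\in g+C$. So every $c\in C$ agrees with
$\hat\psi*\check\varphi$ on at most a $2d/P$ fraction of the coordinates. Apply
Lemma~\ref{lem:template}(a) with $\delta_i(\kappa)=1-\rho_2$ for
$\kappa=\hat\psi_i\check\varphi_i$, and $\delta_i(\kappa)=1-\rho_3$ otherwise. This gives the
third parameter.
\end{proof}

\begin{lemma}\label{lem:index}
Let $K$ be a sufficiently large power of two, $\mu=K^{-5}$, $d\ge K$ and $\beta=\mu/(6dK)$. There
is an index gadget of size $2^d$ with parameters $(\mu/2,\ 3\mu,\ 4\mu/K)$. Its length and
alphabet size are $2^{O(d\log d)}$, with an absolute implied constant.
\end{lemma}

\begin{proof}
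We start with a gadget of size $K^5$. List all indices in order, and replace those outside $U$ by
$\#$. Let $I(U)$ be this list repeated $\lceil2/\beta\rceil$ times. Let $J(j)$ consist only of
the letter $j$. A substring $A'$ of $I(U)$ contains at most $\mu|A'|+1$ copies of $j$, and none
if $j\notin U$. So the parameters are $(\mu,2\mu,0)$.

Put $d_1=d$. As long as $d_i>5\log K$, choose a prime $P_i\in[Kd_i^2,2Kd_i^2]$ and put
$d_{i+1}=\lceil2\log P_i\rceil$. For large $K$,
\[
d_{i+1}\le2\log K+4\log d_i+3\le d_i/2 .
\]
So the sequence stops at some $d_r\le5\log K$, and
\[
\sum_{i<r}3d_i\beta\le6d\beta=\frac\mu K,\qquad
\sum_{i<r}\frac{2d_i}{P_i}\le\frac2K\sum_{i<r}\frac1{d_i}\le\frac1K .
\]
Our first gadget has size at least $2^{d_r}\ge P_{r-1}^2$. Apply Lemma~\ref{lem:lift} with
$(P_i,d_i)$ for $i=r-1,\dots,1$. The first parameter stays at least $\mu-\mu/K\ge\mu/2$. The
second stays at most $2\mu+\mu/K\le3\mu$. The third stays at most $3\mu/K+\mu/K$. Finally, each
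$3P_i^2/\beta$ is at most $d^{O(1)}$ and $\sum_{i<r}d_i\le2d$, which gives the size bounds.
\end{proof}

\subsection{The space lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
Let $K$ be the largest power of two for which the alphabet of Lemma~\ref{lem:alphabet} with
$\eps=K^{-6}$ has at most $q-2$ letters. Then $K=\Omega(q^{1/12})$, so $K/60>q^{1/13}$ when $q_0$
is large. For a small absolute constant $c_2$, let
\[
d=\left\lfloor\frac{c_2\log n}{\log\log n}\right\rfloor,\quad M=2^d,\quad
T=\left\lceil\frac{7M}\beta\right\rceil,\quad
s=\left\lfloor\frac{M}{12\cdot8^K}\right\rfloor,
\]
where $\mu$ and $\beta$ are as in Lemma~\ref{lem:index}. Take the gadget of that lemma, and let
$L$ be its length. Choose $c_2$ so that $TL\le\sqrt n$ for large $n$.

Let $F=\{0,\dots,8^K-1\}$. For a table $\psi$ with entries in $F$, define
\[
Y=J(0)J(1)\cdots J(T-1),\qquad
X(\psi)=I(U_0)\cdots I(U_{T-1}),\quad U_t=\{j:\psi_t[j]=0\},
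\]
where the arguments of $J$ are read modulo $M$. Encode these strings by Lemma~\ref{lem:alphabet}
with $\eps=\mu/K$. Pad the stream and the reference string to length $n$ using two different
unused letters. The padding does not change their $\lcs$. This defines $y$.

Suppose that a $q^{1/13}$-approximation algorithm has $RS\le s$. By Lemma~\ref{lem:program}, it
gives a program of width $2^s$. Reading one block $I(U_t)$ at a time turns this into a program of
length $T$ over $F^M$. For large $n$, Lemma~\ref{lem:table} applies with $\gamma=1/K$,
$\gamma'=1/4$ and $p=0$. It gives tables $\psi$ and $\psi'$ on which the algorithm has the same
output.

Apply Lemma~\ref{lem:path} to the whole strings $X(\psi)$ and $Y$, so $\ell=2TL$. A path has at
most $2T$ cells. Its $0$-hits therefore have total weight at most $2L(2T/K+M)\le3\ell/K$. Hence
\[
1-D(X(\psi),Y)\le\frac{4\mu}K+3\mu\cdot\frac3K+2\beta\le\frac{14\mu}{K}.
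\]
For $\psi'$, pair block $t$ with block $t+j$ of $Y$. At least $3T/4-M\ge T/2$ of these pairs are
$0$-hits, so
\[
1-D(X(\psi'),Y)\ge\frac\mu4 .
\]
The encoding does not decrease $1-D$, and increases it by at most $\mu/K$. So the $\lcs$ with $y$
is positive for $\psi'$, and is at least $K/60>q^{1/13}$ times the $\lcs$ for $\psi$. One output
cannot be correct for both. Thus $RS>s=\Omega_q(2^d)$, which is at least $n^{c/\log\log n}$ for
$c=c_2/2$ and large $n$.
\end{proof}

\end{document}
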